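# Global stability of scaling regimes in a model of advected vector field with arbitrary anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field theoretic renormalization group is applied to a transverse vector field carried, without stretching, by a Gaussian incompressible flow with finite correlation time. The small-scale anisotropy of the flow may have any strength and any angular form. It is proved that, in every integer dimension $d\ge2$, each nontrivial scaling regime is governed by a unique one-loop fixed point, which is infrared stable and attracts every dissipative initial condition. In particular, the two-dimensional system is always stable, contrary to earlier conclusions, which involved a coupling that is redundant at $d=2$. For the standard uniaxial model the two-dimensional fixed point and its exponents are found in closed form. For axisymmetric flows continued to noninteger $d$, the borderline dimension obeys the sharp bound $d_c\le1+\sqrt3$. In the rapid-change limit of the standard model it is found exactly.

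## Introduction

Linear models of advection by a random flow are the setting in which deviations from Kolmogorov scaling are best understood [1,2]. Among them, the model of a transverse vector field without stretching (the $A=0$ model) is especially close to the Navier–Stokes problem. It contains a nonlocal pressure, its advection term conserves energy, and its anomalous exponents come from operators built of field gradients [3,4].

In the renormalization group (RG) approach [5,6], anomalous exponents are calculated at an infrared (IR) stable fixed point, so one must first know that such a point exists. Small-scale anisotropy makes this question nontrivial, because it generates new dissipative terms. For a passive scalar, uniaxial anisotropy was found not to affect the one-loop stability [7]. Rigorous renormalization results are also available for scalars in related flows [8,9]. For the stochastic Navier–Stokes equation, on the other hand, stability was found to fail below a borderline dimension $d_c$ between two and three [10].

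The anisotropic $A=0$ model was studied by Jurčišinová, Jurčišin, Remecky and Scholtz for a two-parameter family of uniaxial flows. They integrated the one-loop equations numerically [11] and solved them to first order in the anisotropy [12]. Both papers conclude that the three-dimensional regimes are stable and that anisotropy can destroy the two-dimensional ones. To our knowledge these are the strongest results on the question.

Here the one-loop stability problem is solved analytically, with no assumption of weakness or symmetry of the anisotropy, and for all initial conditions. The three-dimensional conclusion of [11,12] is proved and extended, and the two-dimensional one is reversed.

The method is to follow the whole dissipative operator instead of ratios of its coefficients. The one-loop map then reverses the natural order on a cone of positive operators. The tools used to exploit this are adapted from nonlinear Perron–Frobenius theory, in particular Thompson's metric [13,14]. Matrix equations with a similar positivity structure were treated in [15].

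## Formulation of the model

The transverse field $\mathbf b(\mathbf r,t)$ obeys

$$\partial_t\mathbf b=\nu_0\Delta\mathbf b-(\mathbf v\cdot\nabla)\mathbf b-\nabla\mathcal P+\mathbf f, \tag{1}$$

where the pressure $\mathcal P$ enforces $\nabla\cdot\mathbf b=0$. The force $\mathbf f$ is Gaussian and acts at large scales, and its correlator $D^f$ does not enter the RG functions. The velocity is Gaussian with zero mean and correlator

$$D^v_{ab}(\mathbf r,t)=\frac{g_0\nu_0^2}{2}\int\frac{d^d\mathbf p}{(2\pi)^d}\,R_{ab}(\mathbf p/p)\,p^{2-d-2\varepsilon}\,e^{-u_0\nu_0p^{2-\eta}|t|+i\mathbf p\cdot\mathbf r}. \tag{2}$$

This is the ensemble of [4,12], written in the time representation.

Below, $k,e,q,n$ are unit vectors, $P(q)=1-q\otimes q$ is the transverse projector, and $\langle\dots\rangle$ is the average over directions $q$. The matrix $R(q)$ is real, symmetric, even and transverse. Our only further assumption is that it is bounded, measurable, and positive definite on $q^\perp$ for almost all $q$. The model of [11,12] is the special case

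$$R(q)=\big[1+\alpha_1(n\cdot q)^2\big]P(q)+\alpha_2\,P(q)n\otimes P(q)n,\qquad\alpha_{1,2}>-1. \tag{3}$$

The equivalent field theory, with a transverse auxiliary field $\mathbf b'$, has the action

$$S=b_i'\big[-(\partial_t+v_a\partial_a)\delta_{ij}+N_{ab,ij}\partial_a\partial_b\big]b_j+\tfrac12b'D^fb'-\tfrac12v\,[D^v]^{-1}v. \tag{4}$$

The power counting is the same as in the isotropic model [3,4]. By incompressibility, each external leg $b$ or $b'$ of a one-irreducible diagram carries a factor of its momentum, so the only counterterm is $b'\partial\partial b$. The substitution $\mathbf v(t)\to-\mathbf v(-t)$ preserves (2) and transposes the response operator, so this counterterm is symmetric in $i,j$. We have therefore included a general diffusivity tensor $N$, symmetric in each pair of indices. The products $g_0\nu_0^2$ and $u_0\nu_0$ are not renormalized.

Since both fields are transverse, the action depends on $N$ only through the function

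$$N(k,e)=N_{ab,ij}k_ak_be_ie_j,\qquad k\cdot e=0. \tag{5}$$

It gives the dissipation of a mode with direction $k$ and polarization $e$. Let $\mathcal V$ be the linear space of such functions on the compact set of orthonormal pairs. Its dimension is 5 for $d=2$ and 27 for $d=3$.

Inequalities in $\mathcal V$ are understood pointwise. The dissipative tensors form the open cone $\mathcal C=\{N\in\mathcal V:N>0\}$. Each $N\in\mathcal V$ defines a symmetric operator $L_N(q)$ on $q^\perp$ by $e\cdot L_N(q)e=N(q,e)$. The Laplacian corresponds to the constant function $1$, for which $L_1=P$. Operators on $q^\perp$, including inverses, are extended by zero along $q$.

## Influence of arbitrary anisotropy on scaling regimes

*The flow equations.* The one-loop self-energy at zero frequency is the transverse part of

$$-\frac{g_0\nu_0^2}{2}\int\frac{d^d\mathbf p'}{(2\pi)^d}\,p'^{\,2-d-2\varepsilon}\,\big(\mathbf p\cdot R(\mathbf p'/p')\,\mathbf p\big)\,\big[u_0\nu_0p'^{\,2-\eta}+|\mathbf p+\mathbf p'|^2L_N\big]^{-1},$$

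where $L_N$ is taken in the direction of $\mathbf p+\mathbf p'$. Its divergent part is obtained by putting $\mathbf p=0$ in the square bracket. For a bounded family $H(q)$ of symmetric operators on $q^\perp$, and for $M\in\mathcal C$, define

$$\mathcal K[H](k,e)=\big\langle(k\cdot R(q)k)\,(e\cdot H(q)e)\big\rangle,\qquad F(M)=\mathcal K[L_M^{-1}]. \tag{6}$$

Let $c=S_d/[2(2\pi)^d]$, where $S_d$ is the area of the unit sphere, and let $\Lambda$ be the ultraviolet scale. The running diffusivity at the wave number $\kappa=\Lambda e^{-\ell}$ obeys

$$\frac{dN}{d\ell}=c\,g_0\nu_0^2\,\kappa^{-2\varepsilon}F(N+u_0\nu_0\kappa^{-\eta}).$$

As charges we choose

$$M=\frac{\kappa^\varepsilon N}{\nu_0\sqrt{cg_0}},\qquad w=\frac{u_0\kappa^{\varepsilon-\eta}}{\sqrt{cg_0}}.$$

Since $F(sM)=F(M)/s$, they satisfy

$$\frac{dM}{d\ell}=-\varepsilon M+F(M+w),\qquad\frac{dw}{d\ell}=(\eta-\varepsilon)w. \tag{7}$$

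The IR limit is $\ell\to\infty$. In the uniaxial case, the charges $g,u,\chi_i$ of [11,12] are recovered from

$$M=\frac{1+\chi_1x+\chi_2y+\chi_3xy}{\sqrt{cg}},\qquad w=\frac u{\sqrt{cg}},\qquad x=(n\cdot k)^2,\quad y=(n\cdot e)^2. \tag{8}$$

*Positivity of the one-loop map.* The derivative of $F$ at $M$ is $-T_M$, where

$$T_M\delta=\mathcal K[GL_\delta G],\qquad G=L_M^{-1}.$$

In particular, $T_MM=F(M)$. The analysis rests on three properties.

**(A)** If $H\ge0$, then $\mathcal K[H]\ge0$. Moreover, $F$ maps $\mathcal C$ into $\mathcal C$.

**(B)** If $\delta\in\mathcal V$ is nonnegative and not identically zero, then $T_M^2\delta>0$ everywhere.

**(C)** If $H\ge0$ is bounded and does not vanish almost everywhere, then $Q(H)\equiv\langle\operatorname{tr}(L_{\mathcal K[H]}H)\rangle>0$.

Property (A) is evident from (6). It implies that $T_M$ preserves inequalities. It also implies that $F$ reverses them, because operator inversion does.

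To prove (B), note that $k\cdot R(q)k>0$ for almost all $q$. Hence $T_M\delta(k,f)=0$ exactly when $f$ lies in the linear subspace

$$Z=\{f:\ L_\delta(q)G(q)f=0\ \text{for almost all }q\}.$$

This subspace is proper, because $G(q)$ maps onto $q^\perp$ and $\delta\ne0$.

Suppose that $T_M^2\delta(k,e)=0$ for some pair $(k,e)$. Then $G(q)e\in Z$ for almost all $q$, and by continuity for all $q$. Take $q=e\cos\phi+\xi\sin\phi$ with a unit vector $\xi\perp e$. Then $P(q)e=\sin\phi\,(e\sin\phi-\xi\cos\phi)$, so

$$G(q)e/\sin\phi\to-G(e)\xi\qquad\text{as }\phi\to0.$$

These limits span $e^\perp$. The subspace $Z$ also contains $G(\xi)e$, which is not in $e^\perp$ because $e\cdot G(\xi)e>0$. Thus $Z=\mathbb R^d$, a contradiction.

To prove (C), write $Q$ as an average over two directions,

$$Q(H)=\big\langle\!\big\langle(q\cdot R(q')q)\operatorname{tr}[H(q)H(q')]\big\rangle\!\big\rangle .$$

The first factor is positive almost everywhere and the second is nonnegative. If $Q=0$, the second factor vanishes almost everywhere. Averaging it gives $\operatorname{tr}(\langle H\rangle^2)=0$, so $H=0$.

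*Existence of the fixed point.* Let $\varepsilon>0$. We show that for every $w\ge0$ the equation

$$\varepsilon M_*=F(M_*+w) \tag{9}$$

has a solution in $\mathcal C$. For $w>0$, the continuous map $M\mapsto F(M+w)/\varepsilon$ sends the compact convex set $0\le M\le F(1)/(\varepsilon w)$ into itself. Brouwer's theorem gives a solution, which is positive by (A).

For $w=0$, take solutions $M_j$ belonging to a sequence $w_j\to0$ with $0<w_j\le1$. Put $\mu_j=\max M_j$ and $f_-=\min F(1)>0$. Order reversal gives

$$M_j\ge\frac{f_-}{\varepsilon(\mu_j+1)}. \tag{10}$$

If $\mu_j$ has a bounded subsequence, (10) shows that a further subsequence of $M_j$ converges in $\mathcal C$. Its limit solves (9).

It remains to exclude $\mu_j\to\infty$. In that case put $G_j=L_{M_j+w_j}^{-1}$ and $H_j=G_j/\mu_j$. By (10) the $H_j$ are uniformly bounded, so a subsequence converges to some $H\ge0$ in the weak-star topology of $L^\infty$.

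Since $\mathcal V$ is finite dimensional, $\mathcal K[H_j]=\varepsilon M_j/\mu_j$ converges uniformly to $\mathcal K[H]$. It follows that $Q(H_j)\to Q(H)$. It also follows that $\max\mathcal K[H]=\varepsilon$, so $H\ne0$. But

$$Q(H_j)=\frac{\varepsilon}{\mu_j^2}\big\langle\operatorname{tr}(L_{M_j}G_j)\big\rangle\le\frac{\varepsilon(d-1)}{\mu_j^2}\to0,$$

which contradicts (C).

*Linear stability.* At fixed $w$, the matrix of first derivatives of the beta functions is $\Omega=\varepsilon+T$, where $T=T_{M_*+w}$. From (9),

$$T(M_*+w)=\varepsilon M_*\le\varepsilon\theta\,(M_*+w),\qquad\theta=\frac{\max M_*}{w+\max M_*}\le1.$$

Since $T$ preserves inequalities, its operator norm with respect to $\|\delta\|=\max\big(|\delta|/(M_*+w)\big)$ is at most $\varepsilon\theta$. All eigenvalues of $\Omega$ therefore lie in the disc

$$|\Omega_j-\varepsilon|\le\varepsilon\theta. \tag{11}$$

For $w>0$ this gives $\operatorname{Re}\Omega_j>0$.

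For $w=0$ the disc touches the imaginary axis at the origin only, so we must exclude a real $\delta\ne0$ with $T\delta=-\varepsilon\delta$. Rescale such a $\delta$, changing its sign if necessary, so that $\min(M_*+\delta)=0$. Since $TM_*=\varepsilon M_*$, we have

$$T^2(M_*+\delta)=\varepsilon^2(M_*+\delta).$$

The right-hand side has a zero, so (B) forces $\delta=-M_*$. Then $T\delta=+\varepsilon\delta$, a contradiction. Thus $\operatorname{Re}\Omega_j>0$ for all $w\ge0$.

The full stability matrix of (7) is block triangular. Its remaining eigenvalue, in the direction of $w$, is $\varepsilon-\eta$.

*Global convergence.* For any $\varepsilon$ and $\eta$, let $M(0)\in\mathcal C$ and $w(0)=w_0>0$. The function $\tilde N=e^{\varepsilon\ell}M$, which is proportional to $N$, obeys $d\tilde N/d\ell=e^{2\varepsilon\ell}F(\tilde N+w_0e^{\eta\ell})$. It therefore increases, and

$$\frac{d\tilde N}{d\ell}\le e^{2\varepsilon\ell}F(M(0)),\qquad\frac{d\tilde N}{d\ell}\le e^{(2\varepsilon-\eta)\ell}\,\frac{F(1)}{w_0}. \tag{12}$$

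Hence the trajectory exists and stays in $\mathcal C$ for all $\ell\ge0$. The first bound gives the same conclusion for a strictly frozen field, $w_0=0$.

Now let $\varepsilon>0$ and $\eta\le\varepsilon$. Then $w(\ell)=w_*+h(\ell)$, where $h\ge0$ is integrable and tends to zero. Here $w_*=w_0$ if $\eta=\varepsilon$, and $w_*=0$ otherwise. Let $M_*$ solve (9) with $w=w_*$, and put $m_*=\min M_*$. Let $s(\ell)\ge1$ be the smallest number for which

$$M_*/s\le M(\ell)\le sM_*.$$

The quantity $\ln s$ is Thompson's distance from $M$ to $M_*$. We have

$$(M_*+w_*)/s\le M+w\le s\,(1+h/m_*)(M_*+w_*),$$

and therefore

$$(1-h/m_*)\,\varepsilon M_*/s\le F(M+w)\le s\,\varepsilon M_*.$$

At a pair $(k,e)$ where $M=sM_*$, equation (7) gives $d\ln M/d\ell\le0$. At a pair where $M=M_*/s$, it gives $d\ln M/d\ell\ge-\varepsilon h/m_*$.

The right derivative of $\ln s=\max|\ln(M/M_*)|$ is determined by these extremal pairs, so it is at most $\varepsilon h/m_*$. Thus $\ln s-(\varepsilon/m_*)\int_0^\ell h$ is nonincreasing, and $s(\ell)$ has a finite limit $a\ge1$. In particular, the trajectory stays in a compact subset of $\mathcal C$.

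Suppose that $a>1$. By the Arzelà–Ascoli theorem, a sequence of translates $M(\ell_j+\cdot)$ with $\ell_j\to\infty$ converges to a solution $\bar M$ of (7) with $w\equiv w_*$. This solution is defined for all real $\ell$ and has $s\equiv a$. Being bounded, it satisfies

$$\bar M=\mathcal I\,F(\bar M+w_*),\qquad(\mathcal IY)(\ell)\equiv\int_0^\infty e^{-\varepsilon\sigma}\,Y(\ell-\sigma)\,d\sigma. \tag{13}$$

If $w_*>0$, the ratio $(\bar M+w_*)/(M_*+w_*)$ lies between $1/a'$ and $a'$ for some $a'<a$. Then (13) gives $s\le a'$, a contradiction.

If $w_*=0$, introduce the nonnegative functions $U=aM_*-\bar M$ and $V=\bar M-M_*/a$. The spectrum of $L_{M_*}^{-1/2}L_{\bar M}L_{M_*}^{-1/2}$ lies in $[1/a,a]$. On this interval

$$a-\lambda^{-1}\ge\lambda-a^{-1},\qquad\lambda^{-1}-a^{-1}\ge a^{-2}(a-\lambda).$$

Insert that operator for $\lambda$, multiply on both sides by $L_{M_*}^{-1/2}$, and apply $\mathcal K$. The result is

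$$a\varepsilon M_*-F(\bar M)\ge TV,\qquad F(\bar M)-\varepsilon M_*/a\ge a^{-2}TU.$$

With (13), this gives

$$U\ge\mathcal ITV,\qquad V\ge a^{-2}\mathcal ITU. \tag{14}$$

Since $U+V=(a-1/a)M_*>0$, these inequalities show that neither $U$ nor $V$ vanishes identically for $\ell\le0$. Iterating (14) gives $U\ge a^{-2}\mathcal I^2T^2U$, and the same for $V$. By (B), both $U(0)$ and $V(0)$ are then strictly positive. This means that $s(0)<a$, again a contradiction.

Thus $a=1$, and every trajectory tends to $M_*$. It follows that the solution of (9) in $\mathcal C$ is unique. We denote it by $M_*(w)$.

*The remaining regimes.* For $\varepsilon<\eta<2\varepsilon$, the suitable charges are $J=wM$ and $\rho=w^{-2}$. They obey

$$\frac{dJ}{d\ell}=-(2\varepsilon-\eta)J+F(1+\rho J),\qquad\frac{d\rho}{d\ell}=-2(\eta-\varepsilon)\rho. \tag{15}$$

The inequality $F(1+\rho J)\le F(1)$ keeps $J$ bounded. Hence $\rho J\to0$ and

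$$J\to J_*=\frac{F(1)}{2\varepsilon-\eta}\in\mathcal C.$$

The stability eigenvalues are $2\varepsilon-\eta$ in every direction of $\mathcal V$, and $2(\eta-\varepsilon)$ in the direction of $\rho$.

Finally, if $\varepsilon<0$ or $\eta>2\varepsilon$, one of the bounds (12) is integrable. Then $N$ has a finite limit in $\mathcal C$, and the transport is diffusive.

We have proved the following result, in which the fixed points are labelled as in [12].

**Theorem.** *Let $d\ge2$ be an integer, and let $R$ satisfy the assumptions stated after (2). Every one-loop trajectory with $M(0)\in\mathcal C$ and $w_0>0$ has the IR limit given in the table.*

| Regime | Region | IR limit |
|---|---|---|
| FPI | $\eta>\max(0,2\varepsilon)$ | finite diffusivity, $u\to\infty$ |
| FPII | $\varepsilon<\eta<2\varepsilon$ | $wM\to F(1)/(2\varepsilon-\eta)$ |
| FPIII | $\varepsilon<0,\ \eta<0$ | finite diffusivity, $u\to0$ |
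| FPIV | $\varepsilon>0,\ \eta<\varepsilon$ | $M\to M_*(0)$ |
| FPV | $\varepsilon=\eta>0$ | $M\to M_*(w_0)$ |

*The limits FPII, FPIV and FPV do not depend on $M(0)$. All their stability eigenvalues have positive real parts, except for the zero eigenvalue along the line of fixed points FPV.*

For (3) and $d\ge3$, the change of variables (8) is regular, because $x=y=0$ is a physical mode and $M$ is positive there. The three-dimensional conclusion of [11,12] thus holds for all $\alpha_{1,2}>-1$. It also holds against perturbations that break the axial symmetry.

*Higher orders.* In the rapid-change limit the one-loop self-energy is exact [3], and so is (15) at $\rho=0$. For FPIV and FPV, local stability extends to higher loops in the usual sense of the $\varepsilon$ expansion. Here we use the standard property of renormalized perturbation theory that its coefficients are smooth wherever the propagators are nonsingular, that is, on $\mathcal C$.

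The equation for $w$ in (7) is exact. By dimensional analysis, the $n$-loop term $F^{(n)}(M,w)$ of the first equation is homogeneous of degree $1-2n$. Put $(M,w)=\varepsilon^{-1/2}(\hat M,\hat w)$, and keep $\hat w$ and $\eta/\varepsilon$ fixed. The fixed point equation becomes

$$\hat M=F(\hat M+\hat w)+\varepsilon F^{(2)}(\hat M,\hat w)+\dots$$

Its Jacobian at $\varepsilon=0$ is the one-loop matrix $\Omega/\varepsilon$, which we have shown to be invertible. The fixed point therefore has a unique formal expansion to all orders. By the implicit function theorem and the continuity of eigenvalues, every finite-loop truncation has a stable fixed point for sufficiently small $\varepsilon>0$.

## Borderline dimension and the two-dimensional system

*Continuation to real $d$.* The borderline dimension of [11,12] refers to the axisymmetric equations continued in $d$. Write $q=\sqrt z\,n+\sqrt{1-z}\,\xi$ with a unit vector $\xi\perp n$. The space $q^\perp$ splits into the poloidal direction $\sqrt{1-z}\,n-\sqrt z\,\xi$ and $d-2$ toroidal directions, which are orthogonal to $n$ and $\xi$.

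We take $R$ to have bounded positive eigenvalues $r_P(z)$ and $r_T(z)$ on these two subspaces. For (3),

$$r_T=1+\alpha_1z,\qquad r_P=1+\alpha_1z+\alpha_2(1-z).$$

The space $\mathcal V$ is now spanned by $1,x,y,xy$ on the triangle $x,y\ge0$, $x+y\le1$. The eigenvalues of $L_M$ are $\lambda_T=M(z,0)$ and $\lambda_P=M(z,1-z)$. Since $M$ is linear in $y$, these two functions determine $M$, and $M$ is positive exactly when they both are.

A family $H$ is now a pair of functions $h_T,h_P$, and $\operatorname{tr}(L_MH)=(d-2)\lambda_Th_T+\lambda_Ph_P$. Put $\bar x=1-x$ and $\bar y=1-y$. For $k\perp e$, the averages over $\xi$ are

$$\overline{(k\cdot\xi)^2}=\frac{\bar x}{d-1},\qquad\overline{(e\cdot\xi)^2}=\frac{\bar y}{d-1},$$

$$\overline{(k\cdot\xi)(e\cdot\xi)}=-\frac{(n\cdot k)(n\cdot e)}{d-1},\qquad\overline{(k\cdot\xi)^2(e\cdot\xi)^2}=\frac{\bar x\bar y+2xy}{d^2-1}.$$

They turn (6) into

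$$\mathcal K[H]=\sum_{i,j\in\{T,P\}}\langle r_iK_{ij}h_j\rangle,$$

where $z\in[0,1]$ is averaged with a weight proportional to $z^{-1/2}(1-z)^{(d-3)/2}$, and

$$\begin{aligned}
K_{TT}&=\frac{(d^2-2d-2)\,\bar x\bar y+2xy}{d^2-1},\\
K_{TP}&=\frac{d-2}{d-1}(1-z)\,\bar xy+z\,\frac{d\,\bar x\bar y-2xy}{d^2-1},\\
K_{PT}&=\frac{d-2}{d-1}(1-z)\,x\bar y+z\,\frac{d\,\bar x\bar y-2xy}{d^2-1},\\
K_{PP}&=(1-z)^2xy+z(1-z)\,\frac{x\bar y+\bar xy-4xy}{d-1}+z^2\,\frac{\bar x\bar y+2xy}{d^2-1}.
\end{aligned} \tag{16}$$

On the triangle, $\bar x\bar y\ge xy$ and $x\bar y+\bar xy\ge2xy$. For $d\ge2$ it follows that $K_{TP}\ge0$, $K_{PT}\ge0$, and

$$K_{PP}\ge xy\left[\Big(1-z-\frac z{d-1}\Big)^2+\frac{2(d-2)\,z^2}{(d-1)^2(d+1)}\right]\ge0.$$

The kernel $K_{TT}$ is nonnegative when $d^2-2d-2\ge0$, that is, when $d\ge1+\sqrt3$.

Let us check (A)–(C) for such $d$. The four products $xy,\ x\bar y,\ \bar xy,\ \bar x\bar y$ sum to one, so $K_{PP}$ is a nonzero polynomial in $z$ at every point of the triangle. The same is true of $K_{PT}$, except at the vertex $(0,1)$. For $H\ge0$ this has two consequences:

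- If $h_P\ne0$, then $\mathcal K[H]>0$ on the whole triangle.
- If $h_T\ne0$, then $\mathcal K[H]>0$ except possibly at $(0,1)$.

Properties (A) and (C) follow at once. For (B), the first application of $T_M$ produces a nonzero poloidal eigenvalue, and the second gives strict positivity.

The proof of the Theorem used the angular integral only through (A)–(C). The Theorem therefore holds in the axisymmetric model for all real $d\ge1+\sqrt3$. Hence

$$d_c\le1+\sqrt3\approx2.732 \tag{17}$$

for every axisymmetric spectrum and every correlation time.

The constant cannot be lowered in this class of spectra. Indeed, (16) gives

$$F(1)\big|_{x=y=0}=\frac{\big\langle r_T\,(d^2-2d-2+dz)+r_P\,(dz+z^2)\big\rangle}{d^2-1}.$$

For any $2<d<1+\sqrt3$, this is negative if $r_T$ is concentrated near $z=0$ and $r_P$ is small. The rapid-change fixed point then has $(g/u)_*=1/[cJ_*(0,0)]<0$.

*The rapid-change limit of the standard model.* For (3), the moments of $q$ up to sixth order give

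$$F(1)=\frac{A_0+A_1x+A_2y}{d(d+2)(d+4)}, \tag{18}$$

$$\begin{aligned}
A_0&=(d^2-3)(d+4)+(d^2+4d+1)\alpha_1+(d+3)\alpha_2,\\
A_1&=-2(d+3)\alpha_1+(d^3+3d^2-6d-10)\alpha_2,\\
A_2&=-2(d+3)\alpha_1-2\alpha_2.
\end{aligned}$$

Multiplied by $-(d+6)(1+u)$, these reproduce the coefficients $\mathcal K_1,\mathcal K_2,\mathcal K_3$ of [12] at $\chi_i=0$, apart from the sign printed there for $\mathcal K_2$. Our sign is consistent with the symmetry of the $\alpha_1$ term of $F(1)$ under $k\leftrightarrow e$.

By (15), the stability eigenvalues in this limit depend neither on $d$ nor on $\alpha_{1,2}$. By (16), $F(1)$ is positive at the vertices $(1,0)$ and $(0,1)$ for all $d\ge2$. The only remaining condition is $A_0>0$, so the exact borderline is the root of

$$A_0=(d+4)(d^2-d-4)+(1+\alpha_1)(d^2+4d+1)+(1+\alpha_2)(d+3)=0. \tag{19}$$

The function $A_0$ increases with $d$ for $d\ge2$. A root $d_c>2$ therefore exists exactly when $6+13\alpha_1+5\alpha_2<0$. It satisfies

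$$d_c<\frac{1+\sqrt{17}}2\approx2.562,$$

and it approaches this value as $\alpha_{1,2}\to-1$.

*Two dimensions.* The inequality $d_c>2$ does not imply that the planar system is unstable. In the plane there are no toroidal modes, and every pair $k\perp e$ has $x+y=1$. The combination $1-x-y$ of the structures in (8) thus vanishes identically in the action.

This combination is an evanescent operator, of the kind familiar from dimensional regularization [16] and known to spoil positivity at noninteger $d$ [17]. Solutions that exist as $d\to2$ but disappear at $d=2$ were also noted, for the pair correlator, in [3].

The decoupling is visible in (16). At $d=2$, the kernels $K_{TT}$, $K_{TP}$ and $K_{PT}$ vanish on the line $x+y=1$. The physical function $\lambda_P$ therefore obeys a closed equation, whatever happens to $M(0,0)$. But the charges (8) are all normalized by $M(0,0)$, which at $d=2$ can be given any value by adding a multiple of $1-x-y$.

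For example, take $\alpha_1=\alpha_2=-1/2$ and $d=2$, so that $A_0=-3$. Along the rapid-change flow, $J(0,0)$ passes through zero, and $g/u$ diverges at a finite scale. On the physical line $x+y=1$, however, (18) equals $1/16$, and the flow converges regularly.

The planar fixed point of model (3) can be found explicitly for every correlation time. Let $\varphi$ and $\psi$ be the angles that $k$ and $q$ make with $n$. The space $\mathcal V$ consists of the harmonics of orders 0, 2 and 4, and (6) becomes

$$F(M)(\varphi)=\frac18\left\langle\frac{(r_0+r_2\cos2\psi)\,[1-\cos4(\psi-\varphi)]}{M(\psi)}\right\rangle, \tag{20}$$

where $r_0=1+(\alpha_1+\alpha_2)/2$ and $r_2=(\alpha_1-\alpha_2)/2$.

This map sends constants to constants. By uniqueness, $M_*$ is the positive constant that solves $\varepsilon M_*(M_*+w)=r_0/8$. The one-loop IR diffusivity is thus isotropic, however large $\alpha_{1,2}$ may be. Defining $g_*=1/(cM_*^2)$ and $u_*=w/M_*$ through this physical diffusivity, with $c=1/(4\pi)$, we find

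$$g_*=\frac{64\pi\varepsilon(1+u_*)}{2+\alpha_1+\alpha_2}>0. \tag{21}$$

By (20), the operator $T$ multiplies constants by $\varepsilon/(1+u_*)$ and fourth harmonics by $-\varepsilon/[2(1+u_*)]$. It maps the second harmonics into the span of the other three. The five eigenvalues of $\Omega$ are therefore

$$\Omega_1=\varepsilon\,\frac{2+u_*}{1+u_*},\qquad\Omega_{2,3}=\varepsilon,\qquad\Omega_{4,5}=\varepsilon\,\frac{1+2u_*}{2(1+u_*)}. \tag{22}$$

At given $u_*$ they do not depend on the anisotropy, and none is smaller than $\varepsilon/2$.

## Conclusions

At one loop, small-scale anisotropy of any strength and angular form leaves the five scaling regimes of the $A=0$ model intact in every integer dimension $d\ge2$. Each nontrivial fixed point is unique, at given $w_0$ in the case of FPV, and attracts the whole cone of dissipative tensors. In the rapid-change limit the result is exact. In the other nontrivial regimes, local stability persists order by order in the $\varepsilon$ expansion, and no statement is made beyond perturbation theory.

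The instability reported in [11,12] belongs to the equations continued in $d$ and does not occur in the planar system. For the standard uniaxial model, the planar fixed point and its exponents are given by (21) and (22).

In the continued equations the borderline dimension never exceeds $1+\sqrt3$, and for the standard model in the rapid-change limit it is given by (19). Its exact value at finite correlation time has not been determined here, but it has no bearing on any integer dimension. The fixed points obtained above can therefore be used to calculate anomalous exponents in both two and three dimensions.

## References

[1] U. Frisch, *Turbulence: The Legacy of A. N. Kolmogorov*, Cambridge University Press, 1995.

[2] G. Falkovich, K. Gawędzki, M. Vergassola, Rev. Mod. Phys. **73** (2001) 913.

[3] L. Ts. Adzhemyan, N. V. Antonov, A. V. Runov, Phys. Rev. E **64** (2001) 046310; nlin/0104012.

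[4] N. V. Antonov, M. Hnatich, J. Honkonen, M. Jurčišin, Phys. Rev. E **68** (2003) 046306; nlin/0305024.

[5] L. Ts. Adzhemyan, N. V. Antonov, A. N. Vasil'ev, Phys. Rev. E **58** (1998) 1823.

[6] N. V. Antonov, J. Phys. A **39** (2006) 7825.

[7] E. Jurčišinová, M. Jurčišin, *Anomalous scaling of a passive scalar advected by the turbulent velocity field with finite correlation time and uniaxial small-scale anisotropy*, nlin/0703063.

[8] H. Owhadi, *Averaging versus chaos in turbulent transport?*, math-ph/0402028.

[9] S. Armstrong, A. Bou-Rabee, T. Kuusi, *Superdiffusion and anomalous regularization in self-similar random incompressible flows*, arXiv:2601.22142.

[10] J. Buša, M. Hnatich, J. Honkonen, D. Horváth, Phys. Rev. E **55** (1997) 381; M. Hnatich et al., Phys. Rev. E **64** (2001) 016312.

[11] E. Jurčišinová, M. Jurčišin, R. Remecky, M. Scholtz, *Numerical investigation of scaling regimes in a model of anisotropically advected vector field*, nlin/0609067.

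[12] E. Jurčišinová, M. Jurčišin, R. Remecky, M. Scholtz, *Influence of weak anisotropy on scaling regimes in a model of advected vector field*, nlin/0611060.

[13] A. C. Thompson, Proc. Amer. Math. Soc. **14** (1963) 438.

[14] B. Lemmens, R. Nussbaum, *Nonlinear Perron–Frobenius Theory*, Cambridge University Press, 2012.

[15] J. W. Helton, R. Rashidi Far, R. Speicher, Int. Math. Res. Not. (2007) rnm086.

[16] M. J. Dugan, B. Grinstein, Phys. Lett. B **256** (1991) 239.

[17] M. Hogervorst, S. Rychkov, B. C. van Rees, Phys. Rev. D **93** (2016) 125025.
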